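\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HBE}{\mathrm{H}\beta\mathrm{E}}
\newcommand{\LBE}{\mathrm{L}\beta\mathrm{E}}
\newcommand{\JBE}{\mathrm{J}\beta\mathrm{E}}
\newcommand{\Fz}{{}_0\mathcal{F}_0}
\newcommand{\Fo}{{}_1\mathcal{F}_0}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title[Characteristic polynomials and integrals over circles]
{Scaling limits for products of characteristic polynomials in classical
$\beta$-ensembles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

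\begin{abstract}
We give a short proof of the limit theorems of Desrosiers and Liu for the
expected product of characteristic polynomials in the Hermite, Laguerre and
Jacobi $\beta$-ensembles. It covers the soft edge, the bulk and the hard edge,
for every $\beta>0$ and with the exact normalizing constants. In all three
ensembles the expectation is an integral over points of a circle, and an
integration by parts shows that the circle can be moved. On a suitable circle,
the bulk and soft edge limits follow by dominated convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical $\beta$-ensembles}
Fix $\beta>0$ and $\lambda_1,\lambda_2>-1$, and let
$\Delta(x)=\prod_{j<l}(x_j-x_l)$. The Hermite, Laguerre and Jacobi
$\beta$-ensembles are the laws of $N$ real points with density proportional to
$|\Delta(x)|^\beta\prod_{l=1}^N W(x_l)^\beta$, where
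\[
W(x)=\begin{cases}
e^{-x^2/2}, & x\in\RR\quad(\HBE),\\
x^{\lambda_1/\beta}e^{-x/2}, & x>0\quad(\LBE),\\
x^{\lambda_1/\beta}(1-x)^{\lambda_2/\beta}, & 0<x<1\quad(\JBE).
\end{cases}
\]
Random matrices with these eigenvalue laws exist for every $\beta$ \cite{DE,KN}.

\subsection{Products of characteristic polynomials}
For fixed $n$ and $s=(s_1,\dots,s_n)$, our subject is the large $N$ behavior of
\[
K_N(s)=\mathbb{E}\prod_{l=1}^N\prod_{j=1}^n(x_l-s_j),\qquad
\varphi_N(s)=K_N(s)\prod_{j=1}^nW(s_j).
\]
When $\beta=1,2,4$, it can be read from determinants and Pfaffians
\cite{BH,BS}. For other $\beta$, the Hermite case with $n=2$ was treated by
Aomoto \cite{Ao2} and Su \cite{Su}, and a multivariate Airy function was
connected with the Hermite soft edge by Desrosiers \cite{De}. The general limit
theorems are due to Desrosiers and Liu \cite{DL}.

The established strategy goes back to \cite{Fo1,BF} and is surveyed in
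\cite{Fo3}. A duality turns $K_N$ into an $n$-fold integral containing
$|\Delta(t)|^{4/\beta}$, which is then evaluated at its saddle points. The
obstacle is that this factor is not analytic, so that Cauchy's theorem does not
apply directly. Desrosiers and Forrester \cite{DF} order the variables and give
each one a contour ending at the preceding variable. Desrosiers and Liu develop a
multidimensional Watson lemma and steepest descent theorems for analytic
functions of $\Delta$, and reach the absolute value through a further integral
representation. Shen and Forrester \cite{SF} simplify the bulk computation, and
obtain error bounds, by restricting it to $s_1=\dots=s_n$.

\subsection{Main results}
We prove the three main theorems of \cite{DL}. Throughout,
\[
k=2/\beta,\qquad q=1+(n-1)k,\qquad
A=\sqrt{2N},\ 4N,\ 1\quad\text{for the }\HBE,\ \LBE,\ \JBE .
\]
A scalar added to a vector is added to every coordinate. The hypergeometric
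functions have Jack parameter $\beta/2$ and are recalled in
Section~\ref{sec:jack}. The constants are those of \cite{DL} and are listed in
the appendix. All three limits hold locally uniformly in $s\in\CC^n$.

The multivariate Airy function is
\begin{equation}\label{airy}
\Ai^{(\beta/2)}(s)=\frac1{(2\pi)^n}\int_{(\RR+i)^n}
e^{i\sum_jw_j^3/3}\,|\Delta(w)|^{2k}\,\Fz(s;iw)\,d^nw .
\end{equation}
This is the absolutely convergent form \cite{DL2} of the oscillatory integral
over $\RR^n$ written in \cite{DL}; see Remark~\ref{rem:airy}.

\begin{theorem}[Soft edge]\label{thm:soft}
Let $B=2^{-1/2}N^{-1/6}$ for the $\HBE$ and $B=2(2N)^{1/3}$ for the $\LBE$. Then
\[
\lim_{N\to\infty}\Phi_{N,n}^{-1}\,\varphi_N(A+Bs)
=(2\pi)^n\,\Gamma_n^{-1}\Ai^{(\beta/2)}(s).
\]
\end{theorem}

\begin{theorem}[Bulk]\label{thm:bulk}
Let $n=2m$. Fix $u\in(-1,1)$ for the $\HBE$ and $u\in(0,1)$ otherwise, and put
\[
\rho=\frac2\pi\sqrt{1-u^2},\quad \frac2\pi\sqrt{\frac{1-u}u},\quad
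\frac1{\pi\sqrt{u(1-u)}}\qquad\text{for the }\HBE,\ \LBE,\ \JBE .
\]
Then
\[
\lim_{N\to\infty}\Psi_{N,2m}^{-1}\,\varphi_N\Big(Au+\frac{As}{\rho N}\Big)
=\gamma_m\,e^{-i\pi\sum_js_j}\,{}_1F_1(mk;nk;2\pi is).
\]
\end{theorem}

\begin{theorem}[Hard edge]\label{thm:hard}
Let $B=N^{-1}$ for the $\LBE$ and $B=N^{-2}$ for the $\JBE$. Then
\[
\lim_{N\to\infty}\xi_{N,n}^{-1}\,K_N(Bs)={}_0F_1\big(k(\lambda_1+n);-s\big).
\]
\end{theorem}

For even $\beta$, the limits of the correlation functions follow from these
theorems as in \cite{DL}. We do not repeat that deduction, and we do not discuss
the supplementary results of \cite[Section 4]{DL} on odd $n$ in the bulk and on
$N$-dependent parameters.

\subsection{Outline of the proof}
We keep the strategy of duality followed by saddle points, but we use no contours
other than circles. On a circle, $|\Delta|^{2k}$ can be kept as a positive weight,
and it never has to be continued analytically.

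Section~\ref{sec:jack} collects the known algebraic identities that we need. All
of them predate \cite{DL}, and none is asymptotic. In Section~\ref{sec:circles},
an integration by parts shows that the integral does not depend on the circle, and
dominated convergence evaluates it at two conjugate saddle points. In
Section~\ref{sec:limits} we write one formula for the three ensembles and check, by
an elementary inequality in each case, that a circle suffices. That circles
suffice, provided they may be off center, is the observation on which this article
rests.

\section{Jack polynomials and exact formulas}\label{sec:jack}

\subsection{Jack polynomials}
For $x\in\CC^n$ write $\|x\|=\max_j|x_j|$, $p_\nu(x)=\sum_jx_j^\nu$ and
$E_\nu=\sum_jx_j^\nu\,\partial/\partial x_j$. In a list of arguments or in a
partition, $a^m$ means $a$ repeated $m$ times. For a partition $\kappa$ with at
most $n$ parts and conjugate $\kappa'$, set
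\[
[a]_\kappa=\prod_{(l,j)\in\kappa}\big(a+j-1-(l-1)k\big),\qquad
h_\kappa=\prod_{(l,j)\in\kappa}\big(1+\kappa_l-j+(\kappa'_j-l)k\big).
\]
Let $P_\kappa$ be the monic Jack polynomial with parameter $1/k$ in $n$ variables.
The following facts are in \cite[VI.10]{Ma}. The $P_\kappa$ form a basis of the
symmetric polynomials, orthogonal on the unit torus $\TT^n$ for the weight
$|\Delta|^{2k}$. Each $P_\kappa$ is homogeneous of degree $|\kappa|$ and has
nonnegative coefficients. Moreover $P_{(N^n)}(x)=(x_1\cdots x_n)^N$, and
\begin{equation}\label{jack}
\sum_{|\kappa|=d}\frac{P_\kappa}{h_\kappa}=\frac{p_1^d}{d!},\qquad
\frac{P_\kappa(1^m,0^{n-m})}{P_\kappa(1^n)}=\frac{[mk]_\kappa}{[nk]_\kappa}.
\end{equation}
We also use \cite[(2.13a), (2.13c), (3.4)]{BF}: with the generalized binomial
coefficients $\binom\sigma\kappa$,
\begin{equation}\label{pieri}
\begin{gathered}
E_0\frac{P_\sigma}{P_\sigma(1^n)}
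=\sum_\kappa\binom\sigma\kappa\frac{P_\kappa}{P_\kappa(1^n)},\qquad
p_1\frac{P_\kappa}{h_\kappa}=\sum_\sigma\binom\sigma\kappa\frac{P_\sigma}{h_\sigma},\\
E_2\frac{P_\kappa}{h_\kappa}
=\sum_\sigma\binom\sigma\kappa\big(\kappa_l-(l-1)k\big)\frac{P_\sigma}{h_\sigma}.
\end{gathered}
\end{equation}
In each sum, $\sigma$ is obtained from $\kappa$ by adding one box, and $l$ is the
row of that box.

\subsection{Hypergeometric series}
Define
\[
{}_2F_1(a,b;c;x)=\sum_\kappa\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}
\frac{P_\kappa(x)}{h_\kappa},\qquad
\Fo(b;x;t)=\sum_\kappa[b]_\kappa\frac{P_\kappa(x)P_\kappa(t)}{P_\kappa(1^n)\,h_\kappa}.
\]
Omitting $[b]_\kappa$ gives ${}_1F_1(a;c;x)$ and $\Fz(x;t)$, and omitting
$[a]_\kappa$ as well gives ${}_0F_1(c;x)$. Note that $\Fz(x;t)=\Fz(t;x)$ and
$\Fz(cx;t)=\Fz(x;ct)$.

We have $|P_\kappa(x)|\le\|x\|^{|\kappa|}P_\kappa(1^n)$, and
$0\le[b]_\kappa\le b(b+1)\cdots(b+|\kappa|-1)$ if $b\ge(n-1)k$. Hence, by
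\eqref{jack},
\begin{equation}\label{bounds}
|\Fz(x;t)|\le e^{n\|x\|\|t\|},\qquad
|\Fo(b;x;t)|\le(1-n\|x\|\|t\|)^{-b},
\end{equation}
the latter for $b\ge(n-1)k$ and $n\|x\|\|t\|<1$. Applying \eqref{pieri} term by
term, with $[b]_\sigma=(b+\kappa_l-(l-1)k)[b]_\kappa$, we get the known identities
\begin{equation}\label{diff}
E_0^{(x)}\,\Fz=p_1(t)\,\Fz,\qquad
E_0^{(x)}\,\Fo=\big(E_2^{(t)}+b\,p_1(t)\big)\,\Fo .
\end{equation}
The first one integrates to
\begin{equation}\label{shift}
\Fz(x+c;t)=e^{c\,p_1(t)}\,\Fz(x;t),\qquad c\in\CC .
\end{equation}

\begin{remark}\label{rem:airy}
Insert a factor $e^{-\tau p_2(w)}$, $\tau>0$, in \eqref{airy} and integrate over
$(\RR+z)^n$. The weight $|\Delta(w)|^{2k}$ is unaffected by the common shift $z$.
By \eqref{bounds}, the integral is therefore holomorphic in $\im z>-\tau$. It is
constant for real $z$, hence constant. Comparing $z=0$ with $z=i$ and letting
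$\tau\to0$ shows that \eqref{airy} is the value of the oscillatory integral over
$\RR^n$.
\end{remark}

\subsection{Formulas at finite $N$}
From now on,
\[
a_j=k(\lambda_j+1)-1>-1\quad(j=1,2),\qquad b=N+a_1+a_2+q .
\]
Thus $a_1+q=k(\lambda_1+n)$ and $b\ge(n-1)k$. We quote three identities. They, or
equivalent ones, are also the starting point of \cite{DL}.

\begin{itemize}
\item[(F1)] The ratio $K_N(s)/K_N(0)$ equals ${}_1F_1(-N;a_1+q;s)$ for the $\LBE$
and ${}_2F_1(-N,b;a_1+q;s)$ for the $\JBE$. See \cite{Ka} and
\cite[Chapter 13]{Fo2}.
\item[(F2)] The polynomial ${}_1F_1(-N;a_1+q;s)$ is a constant multiple of
\[
\int_{\TT^n}\Fz(s;t)\,|\Delta(t)|^{2k}\prod_{j=1}^nt_j^{-N}(1-t_j)^{N+a_1}\,|dt_j| .
\]
See \cite[Chapters 12 and 13]{Fo2}.
\item[(F3)] For the $\HBE$, $K_N(s)$ is a constant multiple of the generalized
Hermite polynomial of index $(N^n)$, that is, of the coefficient of
$P_{(N^n)}(t)$ in $\Fz(s;t)\,e^{-p_2(t)/4}$. See
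\cite[Section 5 and Proposition 3.1]{BF}.
\end{itemize}

\section{Integrals of Selberg type over circles}\label{sec:circles}

Call a circle $C$ \emph{admissible} if its center $c$ is real and its radius $R$
exceeds $|c|$. For a function $H$ on $C^n$ put
\begin{equation}\label{IC}
I_C[H]=\int_{\TT^n}H(c+Rz)\,|\Delta(z)|^{2k}
\prod_{j=1}^n\Big(1+\frac c{Rz_j}\Big)^{-q}|dz_j| .
\end{equation}
All powers are principal values. In the variables $t=c+Rz$,
\begin{equation}\label{IC2}
I_C[H]=\int_{C^n}H(t)\,|\Delta(t)|^{2k}\prod_{j=1}^n\omega(t_j)\,|dt_j|,
\qquad \omega(t)=\Big(\frac{Rt}{t-c}\Big)^{-q}.
\end{equation}
On $C$ we have $|\omega(t)|=|t|^{-q}$ and $\omega(\bar t)=\overline{\omega(t)}$.

\subsection{Moving the circle}
The first lemma is the infinitesimal form of the familiar M\"obius covariance of
$\Delta$. Its proof is an integration by parts in the manner of Aomoto \cite{Ao1}.

\begin{lemma}\label{lem:parts}
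If $C$ is centered at $0$ and $G$ is holomorphic near $C^n$, then
\[
I_C\big[(E_{\nu+1}+\nu q\,p_\nu)G\big]=0\qquad\text{for }\nu=-1,0,1 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $C=\TT$. Let $z_j=e^{i\theta_j}$ and
$\partial_j=-i\,\partial/\partial\theta_j$. Since $k>0$, the weight
$|\Delta|^{2k}$ is absolutely continuous in each angle and has integrable
derivatives. We have
\[
\partial_j\log|\Delta|^{2k}=k\sum_{l\ne j}\frac{z_j+z_l}{z_j-z_l},\qquad
(z_j^\nu-z_l^\nu)\frac{z_j+z_l}{z_j-z_l}=\nu(z_j^\nu+z_l^\nu)
\]
for the three values of $\nu$. Hence
$|\Delta|^{2k}(E_{\nu+1}+\nu q\,p_\nu)G=\sum_j\partial_j(z_j^\nu G|\Delta|^{2k})$,
which integrates to zero.
\end{proof}

\begin{lemma}\label{lem:move}
Let $U$ be the open disc bounded by an admissible circle. Let $H$ be continuous on
$(\overline U\setminus\{0\})^n$ and holomorphic on $(U\setminus\{0\})^n$. Then
$I_C[H]$ is the same for all admissible circles $C\subset\overline U$.
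\end{lemma}

\begin{proof}
By continuity it is enough to consider $C\subset U$. The corresponding pairs
$(c,R)$ form a convex open set. The function
$G(z)=H(c+Rz)\prod_j(1+c/(Rz_j))^{-q}$ in \eqref{IC} satisfies
\[
R\,\frac{\partial G}{\partial R}=E_1G,\qquad
R\,\frac{\partial G}{\partial c}=(E_0-q\,p_{-1})G .
\]
So both partial derivatives of $I_C[H]=I_\TT[G]$ vanish, by Lemma~\ref{lem:parts}.
\end{proof}

\subsection{Two conjugate saddle points}
Put $d_l=l+kl(l-1)$.

\begin{lemma}\label{lem:laplace}
Let $n=2m$, let $C$ be admissible, and let $\zeta\in C$ with $\im\zeta>0$. Let
$\psi$ and $g$ be continuous on $C\setminus\RR$ and commute with complex
conjugation, with $\psi g$ bounded. Suppose that $\psi$ is holomorphic near $\zeta$,
that $\psi(\zeta)\neq0=\psi'(\zeta)$, and that for some $\delta>0$
\begin{equation}\label{peak}
|\psi(t)|\le|\psi(\zeta)|\,e^{-\delta(\re t-\re\zeta)^2}\qquad\text{on }C .
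\end{equation}
Put $\eta=|\zeta^2(\log\psi)''(\zeta)|$ and $\chi=2\im\zeta/|\zeta|$. If $H_N$ are
continuous symmetric functions converging uniformly on $C^n$ to $H$, then
\[
\frac{N^{d_m}}{|\psi(\zeta)|^{nN}}\,I_C\Big[H_N\prod_j\psi(t_j)^Ng(t_j)\Big]
\longrightarrow
\binom{2m}m\Gamma_m^2\,|g(\zeta)|^n\,\frac{\chi^{2km^2}}{\eta^{d_m}}\,
H(\zeta^m,\bar\zeta^m).
\]
\end{lemma}

\begin{proof}
By symmetry, \eqref{IC2} equals $\sum_l\binom nlJ_l$, where in $J_l$ the first $l$
variables lie on the upper half of $C$ and the others on the lower half.
Parametrize the upper half by arc length as $t(\tau)$, with $t(0)=\zeta$, and the
lower half as $\overline{t(\tau)}$. Since $\zeta$ is not real,
$|\re t(\tau)-\re\zeta|/|\tau|$ is bounded below by a positive constant.

Substitute $\tau_j=w_j/\sqrt N$, and write $w'=(w_1,\dots,w_l)$ and
$w''=(w_{l+1},\dots,w_n)$. This expresses
$N^{(d_l+d_{n-l})/2}|\psi(\zeta)|^{-nN}J_l$ as an integral in $w$. For $N\ge2$ its
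integrand is bounded by
\[
M\,e^{-\delta'p_2(w)}\,|\Delta(w')\Delta(w'')|^{2k},
\]
with $M,\delta'>0$ independent of $N$. Indeed, we apply \eqref{peak} to
$\psi^{N-1}$, bound $\psi g$ by a constant, and bound each chord within one half by
its arc and each other chord by $2R$. As $d_l+d_{n-l}=2d_m+2k(l-m)^2$, only $l=m$
contributes to the limit.

For $l=m$, the phases of $\psi(\zeta)^N$ and $\psi(\bar\zeta)^N$ cancel. Let
$\mu=-t'(0)^2(\log\psi)''(\zeta)$, so that $\re\mu>0$ by \eqref{peak}. The
integrand tends pointwise to
\[
H(\zeta^m,\bar\zeta^m)\,|g(\zeta)|^n\,|\zeta|^{-nq}\,(2\im\zeta)^{2km^2}\,
e^{-\mu p_2(w')/2-\bar\mu p_2(w'')/2}\,|\Delta(w')\Delta(w'')|^{2k}.
\]
By Mehta's integral \eqref{mehta}, the last two factors integrate to
$\Gamma_m^2|\mu|^{-d_m}$. Dominated convergence and $nq=2d_m+2km^2$ finish the
proof.
\end{proof}

\section{Scaling limits}\label{sec:limits}

\subsection{One formula for the three ensembles}
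Let $u$ be as in Theorem~\ref{thm:bulk}; for the $\HBE$ and $\LBE$ we also allow
$u=1$. Define $\psi$, $g$ and $D_N$ by
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
&\psi(t)&g(t)&D_N\\\hline
\HBE&t^{-1}e^{ut-t^2/8}&1&(A/e)^N\\
\LBE&t^{-1}(1-t/4)e^{ut}&(1-t/4)^{a_1}&(A/e)^N\\
\JBE&t^{-1}(1-t+ut)(1+ut)&(1-t+ut)^{a_1}(1+ut)^{a_2}&2^{-2N-a_1-a_2-q/2}
\end{array}
\]
Let $\mathcal F_N(x;t)$ be $\Fz(x;t)$ for the $\HBE$ and $\LBE$, and
$\Fo(b;x/N;t)$ for the $\JBE$. In all cases $\mathcal F_N\to\Fz$ locally uniformly,
by $N^{-|\kappa|}[b]_\kappa\to1$, the bound \eqref{bounds} and Montel's theorem.

For $n=1$, the next formula is a classical contour integral for the Hermite, Laguerre
or Jacobi polynomials.

\begin{proposition}\label{prop:formula}
Let $C$ be an admissible circle whose open disc contains no branch point of $g$. For
the $\JBE$ assume also that $n\|x\|\max_C|t|<N$. Then
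\begin{equation}\label{formula}
K_N\Big(Au+\frac{Ax}N\Big)
=(-1)^{nN}Z_N\,I_C\Big[\mathcal F_N(x;t)\prod_j\psi(t_j)^Ng(t_j)\Big],
\end{equation}
where $Z_N$ is independent of $x$ and $C$, and
$Z_N\sim\Gamma_n^{-1}N^{nq/2}D_N^n$.
\end{proposition}

\begin{proof}
Since $N+a_j>0$, Lemma~\ref{lem:move} allows us to work on a small circle centered
at $0$. We write $I$ for the integral over any such circle. We first claim that
\begin{equation}\label{origin}
(-1)^{nN}K_N(s)=c_N\,I\Big[\mathcal F(s;t)\prod_jt_j^{-N}f(t_j)\Big]
\end{equation}
for a constant $c_N$. Here $f(t)=e^{-t^2/4}$ for the $\HBE$ and
$f(t)=(1-t)^{N+a_1}$ otherwise, while $\mathcal F(s;t)=\Fo(b;s;t)$ for the $\JBE$
and $\mathcal F=\Fz$ otherwise. The Hermite case is (F3) together with the
orthogonality of the $P_\kappa$. The Laguerre case is (F1) and (F2). By (F1), the
Jacobi case follows from it on multiplying the coefficient of each $P_\kappa(s)$ by
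$[b]_\kappa$.

To find $c_N$, compare the coefficients of $P_{(N^n)}(s)$. On the left it is $1$.
Shrinking the circle gives $I[\prod_jf(t_j)]=I[1]$. So for the $\HBE$ and $\LBE$,
Dyson's integral \eqref{mehta} and Stirling's formula yield
\[
c_N=\frac{h_{(N^n)}}{I[1]}
=\frac{\prod_{j=0}^{n-1}\Gamma(N+1+jk)}{(2\pi)^{n/2}\,\Gamma_n}
\sim\Gamma_n^{-1}N^{nq/2}(N/e)^{nN}.
\]
For the $\JBE$ this value is to be divided by
\[
[b]_{(N^n)}=\prod_{j=0}^{n-1}
\frac{\Gamma(2N+a_1+a_2+1+jk)}{\Gamma(N+a_1+a_2+1+jk)}
\sim(4N/e)^{nN}\,2^{n(a_1+a_2+q/2)}.
\]

Now put $s=Au+Ax/N$. For the $\HBE$ and $\LBE$, replace $t$ by $Nt/A$ in
\eqref{origin} and use \eqref{shift}. This gives \eqref{formula} with
$Z_N=c_N(A/N)^{nN}$. For the $\JBE$, consider for $0\le v\le u$
\[
f_v(t)=t^{-N}(1-t+vt)^{N+a_1}(1+vt)^{N+a_2},\qquad
G_v(t)=\Fo(b;s-v;t)\prod_jf_v(t_j).
\]
Differentiation gives $(\partial_v+t^2\partial_t)f_v=(b-q)\,tf_v$. With
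\eqref{diff}, it follows that $\partial_vG_v=-(E_2+q\,p_1)G_v$. Thus
$I[G_0]=I[G_u]$ by Lemma~\ref{lem:parts}, and \eqref{origin} becomes
\eqref{formula} with $Z_N=c_N$.
\end{proof}

The function $\psi$ has a critical point $\zeta$ with $\im\zeta=\pi\rho$. The next
table lists it, together with the quantities $\chi$, $\eta$ of
Lemma~\ref{lem:laplace} and
\[
\Lambda_N=D_N\,W(Au)\,|\psi(\zeta)|^N\,|g(\zeta)| .
\]
Every entry is obtained by substitution.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c}
&\HBE&\LBE&\JBE\\\hline
\zeta&2u+i\pi\rho&2+i\pi\rho&i\pi\rho\\
|\zeta|&2&2/\sqrt u&\pi\rho\\
|\psi(\zeta)|&\frac12e^{u^2+1/2}&\frac14e^{2u}&1\\
|g(\zeta)|&1&(4u)^{-a_1/2}&u^{-a_1/2}(1-u)^{-a_2/2}\\
\chi&\pi\rho&\pi\rho\sqrt u&2\\
\eta&\pi\rho&2\pi\rho u&2/(\pi\rho)\\
\Lambda_N&(\frac N{2e})^{N/2}&(\frac Ne)^NN^{k\lambda_1/2}(4u)^{(1-k)/2}
&D_N(\pi\rho)^{k-1}
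\end{array}
\end{equation}
From the definition of $W$ we also have, uniformly for $\|x\|=O(N^{1/3})$,
\begin{equation}\label{weight}
\prod_jW(Au+Ax_j/N)=(1+o(1))\,W(Au)^n\,e^{-p_1(x)\re\zeta}.
\end{equation}

\subsection{The bulk}
For each ensemble we give a circle $C$ through $\zeta$ that is allowed in
Proposition~\ref{prop:formula} and satisfies \eqref{peak}. Write
$y=\re t-\re\zeta$.

\smallskip\noindent\emph{Hermite.} Take $|t|=2$. There $\re(t^2)=2(\re t)^2-4$, so
\[
|\psi(t)/\psi(\zeta)|=e^{-y^2/4}.
\]

\noindent\emph{Laguerre.} Take the circle through $\zeta$ with center $-1/u$. Its
radius satisfies $R^2=u^{-2}+8/u$, so it encloses $0$ but not $4$. On it,
$u|t|^2=4-2y$ and $|4-t|^2=|t|^2-8y$. Hence
\[
|\psi(t)/\psi(\zeta)|^2=\big(1-8y/|t|^2\big)e^{2uy}
\le e^{2uy-8y/|t|^2}=e^{-4y^2/|t|^2}.
\]

\noindent\emph{Jacobi.} Take the circle whose diameter joins the branch points
$-1/u$ and $1/(1-u)$. It passes through $\zeta$. A point $t$ on it forms a right
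triangle with the branch points. The product of the legs equals the hypotenuse
$1/(u(1-u))$ times the height $|\im t|$. Thus $|\psi(t)|=|\im t|/|t|$, and
\[
|\psi(t)/\psi(\zeta)|^2=1-y^2/|t|^2\le e^{-y^2/|t|^2}.
\]
Here $\psi g$ is bounded on $C$ because $a_1,a_2>-1$.

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Take $x=s/\rho$ in \eqref{formula} and \eqref{weight}, and apply
Lemma~\ref{lem:laplace} on the circle just chosen, with
$H_N(t)=e^{-p_1(x)\re\zeta}\mathcal F_N(x;t)$. By \eqref{shift}, the limit of $H_N$
is $H(t)=\Fz(x;t-\re\zeta)$. Since $nq/2-d_m=km^2$, we obtain
\[
\frac{\varphi_N(Au+As/(\rho N))}{\Lambda_N^{2m}\,(N\chi^2)^{km^2}\,\eta^{-d_m}}
\longrightarrow
\binom{2m}m\frac{\Gamma_m^2}{\Gamma_{2m}}\;\Fz\big(i\pi s;1^m,(-1)^m\big).
\]
The same argument applies along any convergent sequence of values of $s$, so the
limit is locally uniform. By \eqref{table}, the denominator on the left is
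$\Psi_{N,2m}$. The constant on the right is $\gamma_m$. Finally, by \eqref{shift} and
the second identity in \eqref{jack},
\begin{align*}
\Fz\big(i\pi s;1^m,(-1)^m\big)&=e^{-i\pi p_1(s)}\,\Fz(2\pi is;1^m,0^m)\\
&=e^{-i\pi p_1(s)}\,{}_1F_1(mk;nk;2\pi is).\qedhere
\end{align*}
\end{proof}

\subsection{The soft edge}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
Take $u=1$, so that $\zeta=2$. Let $\varepsilon=N^{-1/3}$ for the $\HBE$ and
$\varepsilon=(2N)^{-1/3}$ for the $\LBE$. Then $A+Bs=A+Ax/N$ with
$x=s/(2\varepsilon)$. We use the circle $|t|=2r$, where $r=e^{-\varepsilon}$,
parametrized by
\[
t=2e^{i\varepsilon w},\qquad w=v+i,\qquad |v|\le\pi/\varepsilon .
\]
By \eqref{table},
$\Phi_{N,n}=(-1)^{nN}\Lambda_N^n(\varepsilon\sqrt N)^{nq}$. Therefore
\eqref{formula}, \eqref{weight} and \eqref{shift} show that
$\Gamma_n\Phi_{N,n}^{-1}\varphi_N(A+Bs)$ equals $1+o(1)$ times
\begin{equation}\label{edge}
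\int\Fz\Big(s;\frac{t-2}{2\varepsilon}\Big)
\prod_{j<l}\Big|\frac{e^{i\varepsilon v_j}-e^{i\varepsilon v_l}}\varepsilon\Big|^{2k}
\prod_j\Big(\frac{\psi(t_j)}{\psi(2)}\Big)^N\frac{g(t_j)}{g(2)}\,dv_j .
\end{equation}
The Taylor series of $\log(\psi(2e^\theta)/\psi(2))$ begins with $-\theta^3/3$ for
the $\HBE$ and with $-2\theta^3/3$ for the $\LBE$. In both cases
$(\psi(t)/\psi(2))^N\to e^{iw^3/3}$. So the integrand of \eqref{edge} tends
pointwise to that of \eqref{airy}, and it remains to dominate it.

Put $X=\cos\varepsilon v$. Up to terms independent of $X$, $\log|\psi(t)|$ equals
\[
2rX-r^2X^2\quad(\HBE),\qquad 2rX+\tfrac12\log(1-rX+r^2/4)\quad(\LBE).
\]
For $X\le1$, the derivatives in $X$ are at least $2r(1-r)$ and $2r-2r/(2-r)^2$
respectively. Both numbers are at least $r(1-r)$. Since $N\varepsilon^3$ is constant,
\[
|\psi(t)/\psi(2r)|^N\le e^{-Nr(1-r)(1-\cos\varepsilon v)}\le e^{-\delta v^2}
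\]
with $\delta>0$ independent of $N$. Moreover $(\psi(2r)/\psi(2))^N\to e^{1/3}$, the
function $g$ is bounded on $|t|\le2$, and $|t-2|\le2\varepsilon|w|$. By
\eqref{bounds}, the integrand is at most a constant times
$e^{n\|s\|(1+\|v\|)-\delta p_2(v)}|\Delta(v)|^{2k}$, which is integrable on $\RR^n$.
Hence \eqref{edge} tends to $(2\pi)^n\Ai^{(\beta/2)}(s)$, uniformly for bounded $s$.
\end{proof}

\subsection{The hard edge}
This case needs no integral, and the argument is that of \cite{DL}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We have $\xi_{N,n}=K_N(0)$, so (F1) applies. Since
$N^{-|\kappa|}[-N]_\kappa\to(-1)^{|\kappa|}$ and $N^{-|\kappa|}[b]_\kappa\to1$, the
series tends term by term to ${}_0F_1(a_1+q;-s)$. Nonzero terms have $\kappa_1\le N$,
so each factor of $[-N]_\kappa$ and $[b]_\kappa$ in them is $O(N)$. Each factor of
$[a_1+q]_\kappa$ is at least $a_1+1>0$. For bounded $s$ the terms are thus dominated
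by $M^{|\kappa|}P_\kappa(1^n)/h_\kappa$ for some $M$, and this is summable by
\eqref{jack}.
\end{proof}

\appendix
\section{Notation and constants}

Recall that $k=2/\beta$, $q=1+(n-1)k$ and $d_l=l+kl(l-1)$. We write
\[
\Gamma_l=(2\pi)^{l/2}\prod_{j=1}^l\frac{\Gamma(1+jk)}{\Gamma(1+k)},\qquad
\gamma_m=\binom{2m}m\prod_{j=1}^m\frac{\Gamma(1+jk)}{\Gamma(1+(m+j)k)}
\]
for the constants called $\Gamma_{4/\beta,l}$ and $\gamma_m(4/\beta)$ in \cite{DL}.
The integrals of Mehta and Dyson \cite[Chapter 4]{Fo2} are, for $\re\mu>0$,
\begin{equation}\label{mehta}
\int_{\RR^l}e^{-\mu p_2(w)/2}|\Delta(w)|^{2k}\,d^lw=\mu^{-d_l/2}\,\Gamma_l,\qquad
I_\TT[1]=(2\pi)^n\frac{\Gamma(1+nk)}{\Gamma(1+k)^n}.
\end{equation}
In our notation, the normalizations of \cite{DL} read
\[
\Phi_{N,n}=(-1)^{nN}N^{nq/6}\times\begin{cases}
(N/(2e))^{nN/2}&\HBE,\\
2^{n(1-k)-nq/3}\,N^{nk\lambda_1/2}\,(N/e)^{nN}&\LBE,
\end{cases}
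\]
\[
\Psi_{N,2m}=(\pi\rho)^{km(m+1)-m}N^{km^2}\times\begin{cases}
(N/(2e))^{mN}&\HBE,\\
2^{m-km(m+1)}\,N^{km\lambda_1}\,(N/e)^{2mN}&\LBE,\\
2^{-km^2-2km(\lambda_1+\lambda_2+1)+2m(1-2N)}&\JBE.
\end{cases}
\]
Finally, $\xi_{N,n}=\mathbb E\prod_lx_l^n$ is the ratio of the normalizing integrals
of the ensemble with parameters $\lambda_1+n$ and $\lambda_1$.

\end{document}
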